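# A Short Construction of the Homomorphic Expansion for Dotted Knotted Trivalent Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Natan and Dancso showed that the Kontsevich integral $Z^{old}$ of knotted trivalent graphs becomes a homomorphic expansion of *dotted* knotted trivalent graphs once $\nu^{1/2}$ is placed at each dot and $\nu^{-1/2}$ at each anti-dot. Their proof takes as input the construction of $Z^{old}$ and the formula for its failure to commute with edge unzips. We give a proof that needs neither, and starts from the Kontsevich integral of tangles. A vertex with no chords on it already gives an invariant of graphs. Once each vertex is normalized by the square root of the value of the theta graph, a tree cancels against its mirror image, leaving exactly the factors that belong to the new dots.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The homomorphic expansion. 4. The relationship with $Z^{old}$. 5. Appendix.

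## 1. Introduction

Knotted trivalent graphs (KTGs) can be cut and reassembled in many more ways than knots can, and finitely many of them generate all the others [Th]. An invariant that respects these operations therefore translates questions about knots into algebra.

The natural candidate is the Kontsevich integral. It was extended to KTGs by Murakami and Ohtsuki [MO], by Cheptea and Le [CL] using even associators, and by Dancso [Da] from the integral formula. The extension $Z^{old}$ respects the standard operations except for edge unzip, where powers of $\nu$, the value of the unknot, appear. Bar-Natan and Dancso [BND] removed this defect by changing the structure: their graphs carry dots and anti-dots, and are combined by "tree connected sums". Their main theorem says that $Z^{old}$, with suitable factors at the dots and anti-dots, respects the new operations.

Their proof writes a tree connected sum as an ordinary connected sum followed by a sequence of unzips, and follows the correction factors along the sequence. This deduction is short, but the results it quotes are not. It needs the isotopy invariance of $Z^{old}$, its behavior under connected sum, and the unzip formula. In [Da], for instance, invariance is obtained by listing eight moves, reducing them to three by syzygies, and solving the resulting equations. The unzip formula then needs a further identity.

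The goal of this paper is to prove the theorem without any of these results. There are three steps, each a few lines long. First, a chordless vertex can be rotated at no cost, so it defines an invariant of graphs. Second, the value $k$ of the theta graph shares the symmetries of that graph, so $k^{-1/2}$ can be inserted at every vertex. Third, a tree and its mirror image then carry mutually inverse factors. No edge is unzipped, and $k$ is never computed. In Section 4 we check that the result is the invariant named in the theorem.

### 1.1. Acknowledgements

The theorem and its setting are due to [BND]. There the value of the theta graph is deduced from the theorem, and we reverse that order. Chord diagram invariants of graphs were obtained from ribbon categories by Kassel and Turaev [KT]. Up to powers of $\nu$, our preliminary invariant is the first solution found in [Da]. The triviality of the associator at a vertex is the property of horizontal associators used in [MO] and singled out in [BND, §4]. The computation in Lemma 3.2 also occurs in the theory of cyclic operads; see [Si, §2] and the work of Campos, Idrissi and Willwacher cited there. Dividing vertices by square roots of theta graphs is familiar from quantum $6j$-symbols [TV]. The last argument of our appendix is a variant of one in the appendix of [BND].

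## 2. Preliminaries

### 2.1. KTGs and chord diagrams

Trivalent graphs have oriented edges and cyclically ordered vertices. Loops, multiple edges and circles are allowed. Such a graph thickens to an oriented surface, and a *KTG* is an embedding of this surface in $\mathbb R^3$, up to isotopy. The abstract graph is its *skeleton*.

We use the blackboard framing, and allow free ends at the top and bottom of a picture. We write $G\circ H$ for $G$ stacked on top of $H$, and $G\otimes H$ for juxtaposition. The vertices $Y$ and $\lambda$ have two *legs*, pointing up and down respectively, and one *stem* pointing the other way. With a cup $\cup$ and a cap $\cap$ they form the planar graphs
$$\psi=(Y\otimes 1)\circ\cup,\qquad \bar\psi=\cap\circ(\lambda\otimes 1),\qquad \theta=\bar\psi\circ\psi .$$
Thus $\psi$ is a vertex with all three half-edges pointing up, and $\theta$ is the theta graph.

Let $\mathcal A(\Gamma)$ be the degree-completed space of chord diagrams on a skeleton $\Gamma$, over a field of characteristic zero, modulo the 4T and VI relations. To avoid signs, we give each chord end its own arrow along the edge, and let reversal of the arrow multiply the diagram by $-1$. Aligning the arrows with the edges recovers the usual convention. The relations concern one moving chord end.

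- **VI:** its placements next to a vertex, with arrows pointing away from the vertex, sum to zero.
- **4T:** its four placements next to the ends of another chord, with arrows pointing away from those ends, sum to zero.

In this convention $\mathcal A(\Gamma)$ does not depend on edge orientations. The usual orientation reversal of diagrams, which contributes a sign for each chord end on the reversed edge, becomes the identity.

We use the standard *locality* property (cf. [BN, Lemma 3.1]). Let $D$ be a part of a diagram containing both ends or neither end of every chord other than the moving one. Then the placements of the moving end at the boundary points of $D$, with arrows pointing outward, sum to zero. Indeed, add the relations for all chords and vertices in $D$. The interior placements cancel in pairs, including the two next to the other end of the moving chord. In particular, a diagram supported on a single strand slides along its edge past all other chord ends.

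The chordless, or *bare*, diagram on the skeleton of $G$ is denoted $|G|$. Diagrams on $n$ upward strands form an algebra $\mathcal A(\uparrow_n)$, in which $t_{ij}$ is a chord from strand $i$ to strand $j$. The short chords $t_{ii}$ are central. Roots of elements with constant term $1$ are defined by the binomial series.

### 2.2. The Kontsevich integral of tangles

Chord diagrams on graphs with free ends form a symmetric monoidal category $\mathsf A$, with duals given by bare cups and caps. For bunches of strands $U,V$, let $t_{U,V}$ be the sum of all chords from $U$ to $V$. It is symmetric, additive in each argument, and natural by locality. These are the axioms of an *infinitesimal braiding*.

Fix a Drinfel'd associator $\Phi$, that is, the exponential of a Lie series in two variables, without linear terms, satisfying the pentagon and hexagon equations [Dr]. The KZ associator is an example.

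The Drinfel'd–Cartier theorem turns any linear symmetric category with duals and an infinitesimal braiding into a ribbon category, after completion ([Ca]; [Ka, §XX.6]). The Reshetikhin–Turaev theorem says that any ribbon category gives an isotopy invariant of framed tangles with *coupons*, which are rectangles with a distinguished top and bottom, labelled by morphisms ([RT]; [Tu, Theorem I.2.5]). For $\mathsf A$ these theorems give the combinatorial Kontsevich integral (cf. [LM, KT]), in the following form.

**Theorem 2.1.** *The following rules define an isotopy invariant of parenthesized framed tangles with coupons, with values in $\mathsf A$ and compatible with $\circ$ and $\otimes$.*

- *A positive or negative braiding of $U$ and $V$ gives $e^{\pm t_{U,V}/2}$ followed by the permutation of the strands.*
- *A rebracketing $(UV)W\to U(VW)$ gives $\Phi(t_{U,V},t_{V,W})$.*
- *A cup or cap gives the bare cup or cap with $\nu^{1/2}$ on it.*
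- *A coupon gives its label.*

*A positive full twist of a strand has value $e^{t_{11}/2}$. The element $\nu\in\mathcal A(\uparrow)$ is the value of the unknot. It has constant term $1$ and is unchanged by reversing the strand.*

As usual, names of edges are carried along, so that values lie in $\mathcal A(\Gamma)$ for the given skeleton $\Gamma$.

### 2.3. Algebraic structures and expansions

Consider a class of knotted graphs with some operations, extended multilinearly to linear combinations of graphs with a common skeleton. Let $\mathcal I$ consist of the combinations whose coefficients sum to zero. Let $\mathcal I^m$ be spanned by the outputs of compositions of operations with at least $m$ inputs in $\mathcal I$. The *projectivization* $\prod_m\mathcal I^m/\mathcal I^{m+1}$ inherits the operations.

An *expansion* is a skeleton-preserving linear map to the projectivization whose restriction to $\mathcal I^m$ vanishes below degree $m$ and is the natural projection in degree $m$. It is *homomorphic* if it commutes with all the operations.

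## 3. The homomorphic expansion

### 3.1. The space of dotted KTGs

A *dotted KTG* (dKTG) may also have bivalent vertices of two kinds, *dots* and *anti-dots*, which we call *marks*. There are three kinds of operations [BND, §3.1].

*Orientation reversal* reverses an edge. *Cancel* erases a dot and an adjacent anti-dot, provided the edges to be fused are coherently oriented.

The *tree connected sum* takes two dKTGs with distinguished trees $T_1\subset\gamma_1$ and $T_2\subset\gamma_2$, whose $n$ leaves end at interior points of edges. The trees must be mirror images, with dots and anti-dots interchanged. Pull them out so that
$$\gamma_1=T_1\circ G_1,\qquad \gamma_2=G_2\circ T_2,$$
with $T_1$ planar and $T_2$ its reflection in a horizontal line. Then
$$\gamma_1\#\gamma_2=G_2\circ\delta\circ G_1,$$
where $\delta$ consists of $n$ vertical strands, each with one dot.

On chord diagrams the VI relation holds at marks too, so chord ends slide through them. Cancel simply erases the two marks. For the tree connected sum, one pushes all chord ends off the trees by VI and then uses the formula above. The only ambiguity in pushing is the sum of a chord end over all $n$ leaves. After gluing, this sum vanishes by locality applied to the other graph.

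### 3.2. The associated graded space and homomorphic expansion

**Theorem 3.1** ([BND, Theorem 3.3]). *The projectivization of the space of dKTGs is $\mathcal A$, with the operations above, and there is a homomorphic expansion $Z$ of dKTGs. It is obtained from $Z^{old}$ by placing $\nu^{1/2}$ at each dot and $\nu^{-1/2}$ at each anti-dot.*

We construct $Z$ and prove that it commutes with the operations here. We compare it with $Z^{old}$ in Section 4, and leave the routine check that it is an expansion to the appendix.

By locality, imposing VI at the bottom of three vertical strands is the same as imposing it at the top. Hence
$$\mathcal V:=\mathcal A(\psi)=\mathcal A(\bar\psi)=\mathcal A(\theta)$$
is a quotient algebra of $\mathcal A(\uparrow_3)$. In $\mathcal V$ we have $t_{i1}+t_{i2}+t_{i3}=0$ for each $i$, so $2t_{12}=t_{33}-t_{11}-t_{22}$ is central. It follows that $\Phi(t_{12},t_{23})=1$ in $\mathcal V$, and the bracketing of the three strands is immaterial.

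**Lemma 3.2.** *Ignore the marks, and regard each trivalent vertex as a coupon with three strands on top, labelled by $|\psi|$. Then Theorem 2.1 gives an isotopy invariant $F$ of dKTGs, possibly with free ends, compatible with $\circ$ and $\otimes$.*

*Proof.* The only choice at a vertex is which half-edge is leftmost. Changing it carries strand 1 around the bottom of the coupon to the right. Up to isotopy, this is a positive braiding of strand 1 past strands 2 and 3, together with a positive twist of strand 1. (This is the usual formula for a reversed cup in a ribbon category [Ka, §XIV.3].) The effect is to multiply by
$$e^{(t_{11}+t_{12}+t_{13})/2}=1$$
and to permute the strands cyclically, which fixes $|\psi|$. $\square$

Put $k=F(\theta)\in\mathcal V$. It has constant term $1$. Since $F(\psi)=1$, we also have $F(\bar\psi)=k$. Let $x\mapsto x^*$ be the anti-automorphism of $\mathcal V$ that turns the page through $180^\circ$.

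**Lemma 3.3.** *The element $k$, and hence each of its powers, is fixed by cyclic permutations of the strands and by $*$.*

*Proof.* Draw $\theta$ as three equally spaced meridians on a round sphere. The rotation of order three about the polar axis carries the oriented thickened graph to itself. So does the half-turn about the axis through the midpoint of the middle edge. Both are realized by isotopies, so both fix $F(\theta)$. $\square$

A cyclically invariant $x\in\mathcal V$ can be *inserted* at any trivalent vertex of a diagram, by drawing it on the three half-edges, nearer to the vertex than all other chords. This is well defined by locality. At $\psi$ it is right multiplication by $x$, and at $\bar\psi$ it is left multiplication by $x^*$.

**Definition.** The invariant $Z$ is obtained from $F$ by inserting $k^{-1/2}$ at each trivalent vertex and $\nu^{1/4}$ on each of its three half-edges, and by placing $\nu^{1/2}$ at each dot and $\nu^{-1/2}$ at each anti-dot.

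These insertions depend only on the skeleton, so $Z$ is again an isotopy invariant compatible with $\circ$ and $\otimes$. Write $\nu_i$ for $\nu$ on strand $i$. By Lemma 3.3,
$$Z(\psi)=k^{-1/2}(\nu_1\nu_2\nu_3)^{1/4},\qquad Z(\bar\psi)=k^{1/2}(\nu_1\nu_2\nu_3)^{1/4}.$$
Removing the cup from $\psi$ and the cap from $\bar\psi$ removes a factor $\nu_3^{1/2}$. So, with legs $1,2$ and stem $3$,
$$Z(Y)=k^{-1/2}\,\nu_1^{1/4}\nu_2^{1/4}\nu_3^{-1/4},\qquad Z(\lambda)=k^{1/2}\,\nu_1^{1/4}\nu_2^{1/4}\nu_3^{-1/4}.\tag{1}$$
Using VI, represent $k^{1/2}$ by an element $\kappa\in\mathcal A(\uparrow_2)$ on strands $1,2$. Then, apart from the powers of $\nu$, the legs of $\lambda$ carry $\kappa$ and the legs of $Y$ carry $\kappa^{-1}$.

*Proof that $Z$ commutes with the operations.* The definition of $Z$ does not use edge orientations, so $Z$ commutes with orientation reversal. It commutes with cancel because $\nu^{1/2}\nu^{-1/2}=1$.

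For the tree connected sum, root $T_1$ at its rightmost leaf. Draw it with one cap, on the root edge, and with every trivalent vertex shaped like $\lambda$. Bracket the $n$ ends as the tree dictates. Then $T_1$ is built from $\lambda$'s, marks and one cap, with no crossings and no rebracketings. Its reflection $T_2$ is built in the same way from $Y$'s, the opposite marks and one cup.

First collect the powers of $\nu$ that come from (1) and from the cap.

- A path joining two neighboring trivalent vertices is the stem of one and a leg of the other, so it carries $\nu^{-1/4}\nu^{1/4}=1$.
- The root leaf carries $\nu^{-1/4}\nu^{1/2}=\nu^{1/4}$.
- Every other leaf carries $\nu^{1/4}$.

If there are no trivalent vertices, split the $\nu^{1/2}$ of the cap between the two ends. In all cases the total is $N=(\nu^{1/4})^{\otimes n}$, placed at the free ends. The same holds for $T_2$.

What remains on $T_1$ is a $\kappa$ at each trivalent vertex and a $\nu^{\pm1/2}$ at each mark. What remains on $T_2$ is the inverses of these, in the mirror positions. Push them all to the free ends. Passing from a stem to its legs replaces each chord end by a sum of two, and this doubling is the same algebra homomorphism for $\lambda$ and for $Y$. So if the factors on $T_1$, read from top to bottom, become $g_1,\dots,g_r\in\mathcal A(\uparrow_n)$, then
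$$Z(T_1)=|T_1|\,g_1\cdots g_r\,N,\qquad Z(T_2)=N\,g_r^{-1}\cdots g_1^{-1}\,|T_2| .$$
Chord ends slide through dots, and $Z(\delta)=|\delta|\,N^2$. Therefore
$$
\begin{aligned}
Z(\gamma_1)\#Z(\gamma_2)&=Z(G_2)\,N\,g_r^{-1}\cdots g_1^{-1}\,|\delta|\,g_1\cdots g_r\,N\,Z(G_1)\\
&=Z(G_2)\,Z(\delta)\,Z(G_1)=Z(\gamma_1\#\gamma_2).\qquad\square
\end{aligned}
$$

## 4. The relationship with $Z^{old}$

We recall the definition of $Z^{old}$; none of its properties will be used. Join the first two strands of the associator by a bare cup or cap, and slide all chord ends off the first strand. This defines $a,b\in\mathcal A(\uparrow_2)$:
$$\Phi\circ(|\cup|\otimes1)=(1\otimes a)\circ(|\cup|\otimes1),\qquad (|\cap|\otimes1)\circ\Phi^{-1}=(|\cap|\otimes1)\circ(1\otimes b).$$
The invariant of [MO], recovered in [Da], is given by the rules of Theorem 2.1, together with $a^{-1/2}$ on the legs of each $\lambda$ and $b^{-1/2}$ on the legs of each $Y$. Those papers use the KZ associator, but $\Phi$ may be arbitrary in what follows.

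**Proposition 4.1.** *On graphs without marks, $Z=Z^{old}$.*

*Proof.* It suffices to compare the values on $Y$ and $\lambda$. Let $y=Z(Y)\in\mathcal V$, and bend leg 1 of $Y$ downward to form $(\cap\otimes1)\circ(1\otimes Y)$. Its value is $\nu_1^{1/2}\,b\,y$, where $b$ comes from the rebracketing and $\nu_1^{1/2}$ from the cap.

This graph is also a $\lambda$ whose stem is half-edge 2. By Lemma 3.3, $k$ reads the same however the vertex is turned. So by (1) the value is also
$$k^{1/2}\,\nu_1^{1/4}\nu_2^{-1/4}\nu_3^{1/4}=\nu_1^{1/2}\,y^{-1}.$$
Hence $b=y^{-2}$, and $y=b^{-1/2}$ because $y$ has constant term $1$. The same computation upside down, with $k^{-1}$ in place of $k$, gives $Z(\lambda)=a^{-1/2}$. $\square$

Thus $Z$ is $Z^{old}$ with the stated factors at the marks.

**Remark 4.2.** The two results on which the earlier proof rests are now by-products. The invariance of $Z^{old}$ follows from that of $Z$. The identity $ab=\nu_1^{-1}\nu_2^{-1}\nu_3$, which lies behind the unzip formula, follows by multiplying the two values in (1).

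**Remark 4.3.** The argument for tree connected sums applies to any invariant that extends Theorem 2.1 by vertex values and gives $\theta$ the value $(\nu_1\nu_2\nu_3)^{1/2}$. Indeed, this condition says that the vertices carry $\kappa$ and $\kappa^{-1}$, for some $\kappa$, along with the powers of $\nu$ in (1). The invariant of [CL] is the case $\kappa=1$.

## 5. Appendix

**Proof that $Z$ is an expansion.** A *singular point* is a double point or a framing point. The first is resolved as the difference of the two crossings, and the second as the difference between a full twist and no twist. Let $\mathcal F^m$ be spanned by the resolutions of dKTGs with $m$ singular points.

As usual [BN, MO], realizing chords by double points defines a surjection
$$\pi:\mathcal A_m\to\mathcal F^m/\mathcal F^{m+1}$$
from the degree $m$ part of $\mathcal A$. The 4T and VI relations come from carrying a strand around a double point or a vertex, and a framing point is half of a singular curl modulo $\mathcal F^{m+1}$.

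Under $Z$, a double point contributes a chord and a framing point half a short chord, up to higher terms. Every other factor has constant term $1$. So $Z(\mathcal F^m)$ lies in degrees $\ge m$, and $\operatorname{gr}Z\circ\pi$ is the identity. Hence $\pi$ is an isomorphism, and $\mathcal F^m$ consists exactly of the elements on which $Z$ vanishes below degree $m$. It remains to prove that $\mathcal I^m=\mathcal F^m$.

On $\mathcal I$, the map $Z$ vanishes in degree zero. It commutes with the operations, and these are graded on $\mathcal A$. So $Z(\mathcal I^m)$ lies in degrees $\ge m$, and $\mathcal I^m\subset\mathcal F^m$.

Conversely, take a diagram $\gamma$ with $m$ singular points, and enclose each in a small disk. Replace the contents of each disk by a planar tree with the same ends, namely an H for a double point and a segment for a framing point. Put an anti-dot on each strand just outside each disk, and call the resulting dKTG $\gamma^+$.

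Let $s_i$ be the original contents of the $i$-th disk, closed up by the mirror image of the $i$-th tree. The resolution of $s_i$ lies in $\mathcal I$. Taking the tree connected sum of $\gamma^+$ with each $s_i$ restores the singular points and creates a dot next to each added anti-dot. Cancelling these pairs gives $\gamma$. So the resolution of $\gamma$ lies in $\mathcal I^m$.

Thus $\operatorname{gr}Z$ identifies the projectivization with $\mathcal A$, and $Z$ is an expansion. Since $Z$ commutes with the operations, the operations induced on the projectivization are those of Section 3.1. This completes the proof of Theorem 3.1. $\square$
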